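\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\mbC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\bF}{\mathbf F}
\newcommand{\sfb}{\mathsf b}
\newcommand{\orig}{\mathrm{orig}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\PST}{\mathrm{PST}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

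\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the main properties of open descendant potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrov, Basalaev, and Buryak defined open total descendant potentials by a Givental-type formula and proved that their primary genus $0$ parts are exactly the semisimple solutions to the open WDVV equations with a unit. We give a short proof of this theorem. It does not use the Givental theory of flat F-manifolds, canonical coordinates, or the differential equations for the $R$-matrix. The same method gives the open topological recursion relations in genus $1$ in a few lines.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The closed and open WDVV equations}

Fix $N\ge 1$ and let $V=\mbC^{N+1}$, with basis $e_1,\ldots,e_{N+1}$ and coordinates $t^1,\ldots,t^{N+1}$. Let $(\eta_{\alpha\beta})$ be a symmetric invertible $N\times N$ matrix, with inverse $(\eta^{\alpha\beta})$. We extend both matrices by zeros, so that $\eta$ becomes a bilinear form on $V$ with kernel $\mbC e_{N+1}$. To formal power series $F^c(t^1,\ldots,t^N)$ and $F^o(t^1,\ldots,t^{N+1})$, centered at a point $t_\orig\in V$, we associate a \emph{vector potential} and a commutative product:
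$$
\bF:=\eta^{\alpha\mu}\frac{\p F^c}{\p t^\mu}e_\alpha+F^oe_{N+1},\qquad x\circ y:=\p_x\p_y\bF,\quad x,y\in V.
$$
The form $\eta$ is invariant under this product, because $\eta(x\circ y,w)=\p_x\p_y\p_wF^c$.

\medskip

The first $N$ components of the equation $(x\circ y)\circ w=x\circ(y\circ w)$ are the \emph{closed WDVV equations}. The last component gives the \emph{open WDVV equations} of~\cite{HS12}; this way of writing them is due to Rossi (see~\cite{BB19}). A solution \emph{admits a unit} if some constant vector $A\in V$ is a unit for~$\circ$. It is \emph{semisimple at $t_\orig$} if the algebra at this point has no nonzero nilpotents. As in~\cite{ABB23}, solutions are identified if they differ by terms of degree $\le 2$ in $F^c$ and of degree $\le 1$ in~$F^o$, that is, by affine terms in~$\bF$.

\medskip

\subsection{The Givental theory and its open version}

Givental~\cite{Giv01,Giv04} extended semisimple solutions to the closed WDVV equations to all genera by applying explicit differential operators to a product of Kontsevich--Witten tau-functions. Alexandrov, Basalaev, and Buryak~\cite{ABB23} found an open version of his formula, which also involves the Pandharipande--Solomon--Tessler potential. It produces \emph{pairs of total descendant potentials}
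\begin{equation}\label{eq:pair}
\mcF^c=\sum_{g\ge 0}\eps^{2g-2}\mcF^c_g(t^1_*,\ldots,t^N_*),\qquad \mcF^o=\sum_{g\ge 0}\eps^{g-1}\mcF^o_g(t^1_*,\ldots,t^{N+1}_*)
\end{equation}
in variables $t^\alpha_0=t^\alpha,t^\alpha_1,t^\alpha_2,\ldots$. Each pair comes with a metric $\eta$, a vector $A$, and a point $t_\orig$. The complete definition is recalled in Section~\ref{subsection:construction}.

\medskip

\subsection{The main results}

Our goal is a short proof of the main theorem of~\cite{ABB23}.

\begin{theorem}[{\cite[Theorem~1]{ABB23}}]\label{theorem:main}
{\ }
\begin{enumerate}[ 1.]
\item If $(\mcF^c,\mcF^o)$ is a pair of total descendant potentials, then $F^c:=\mcF^c_0|_{t^*_{\ge 1}=0}$ and $F^o:=\mcF^o_0|_{t^*_{\ge 1}=0}$ form a solution to the closed and open WDVV equations that admits a unit and is semisimple at $t_\orig$.
\item Every solution centered at a point $t_\orig\in V$ that admits a unit and is semisimple at $t_\orig$ arises in this way.
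\end{enumerate}
\end{theorem}

With little extra work we also obtain the second theorem of~\cite{ABB23}. Put $\p_{\alpha,a}:=\frac{\p}{\p t^\alpha_a}$, $q^\alpha_a:=t^\alpha_a-\delta_{a,1}A^\alpha$, and
\begin{gather*}
P_{\alpha,a}:=\p_{\alpha,a+1}-(\p_{\alpha,a}\p_{\mu,0}\mcF^c_0)\eta^{\mu\nu}\p_{\nu,0}-(\p_{\alpha,a}\mcF^o_0)\p_{N+1,0},\\
E:=\sum_{a\ge 0}q^\alpha_{a+1}\p_{\alpha,a},\qquad \mcE:=\sum_{a\ge 0}q^\alpha_a\p_{\alpha,a}+\eps\frac{\p}{\p\eps}.
\end{gather*}

\begin{theorem}[{\cite[Theorem~2]{ABB23}}]\label{theorem:main2}
Every pair of total descendant potentials satisfies the open topological recursion relations (TRR) in genus $0$ and $1$, the open string equation, and the open dilaton equation:
\begin{align}
P_{\alpha,a}\p_{\beta,c}\mcF^o_0&=0,\label{eq:TRR0}\\
P_{\alpha,a}\mcF^o_1&=\tfrac12\p_{\alpha,a}\p_{N+1,0}\mcF^o_0,\label{eq:TRR1}\\
E\mcF^o&=-\eps^{-1}q_0^{N+1},\label{eq:string}\\
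\mcE\mcF^o&=-\tfrac12.\label{eq:dilaton}
\end{align}
Here $1\le\alpha,\beta\le N+1$ and $a,c\ge 0$.
\end{theorem}

The only earlier proof of Theorem~\ref{theorem:main} that we know is the original one. It derives the theorem from the Givental theory of flat F-manifolds~\cite{ABLR20}, in particular from a transitivity theorem that rests on canonical coordinates, rotation coefficients, and the solvability of the differential equations for the $R$-matrix. It also needs a symplectic choice of the closed $R$-matrix and a descendant extension of the given solution~\cite{BB19}. We use none of these results.

\medskip

For Part~1, we write the genus $0$ equations as a coordinate-free condition on one series $J$, which the operators of~\cite{ABB23} transform linearly. This is Givental's idea of a ruled cone~\cite{Giv04}, extended to flat F-manifolds in~\cite{ABLR20}. We work in a quotient of the loop space, where the auxiliary sequence of descendant vector potentials is not needed.

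\medskip

For Part~2, we match the Taylor coefficients of the given solution one degree at a time. Let $u^i$ be the \emph{linear} coordinates dual to the idempotents at the origin. If two vector potentials first differ in degree $k+2$, then the leading term of their difference has components
$$
\frac{1}{(k+2)!}\sum_j\rho^i_j(u^i-u^j)^{k+2}
$$
for a constant matrix $\rho$. This is exactly the leading effect of the element $\rho z^k$ of the open Givental Lie algebra. Induction on the degree is the standard method of deformation theory~\cite{Ger64}, and the closed Givental action was studied from the deformation-theoretic side in~\cite{DSV13,DSV15}. Our choice of the initial parameters follows~\cite{ABB23}.

\medskip

The only results that we quote are the basic properties of the Kontsevich--Witten and Pandharipande--Solomon--Tessler potentials listed in Section~\ref{subsection:construction}. The original proof starts from them too.

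\medskip

\subsection{Notation and conventions}

\begin{itemize}
\item Repeated Greek indices are summed. The sign $\equiv$ means equality modulo $e_{N+1}$.

\item For $v=\sum v_nz^n$, we put $[v]_n:=v_n$ and $[v]_+:=\sum_{n\ge 0}v_nz^n$. We write $q_a:=q_a^\alpha e_\alpha$ and $q:=\sum_{a\ge0}q_az^a$.

\item A \emph{pair} is a pair of series of the form~\eqref{eq:pair}. We regard its components as elements of the ring $\mcO$ of formal power series in $q$ with \emph{center} $t_\orig-Az$. The coefficients may depend on auxiliary formal parameters, and convergence in $\mcO$ is coefficientwise.

\item A \emph{vector field} is a continuous derivation $\sum_aY^\alpha_a\p_{\alpha,a}$ of $\mcO$. Continuity means that $Y^\alpha_a\to 0$ as $a\to\infty$.
\end{itemize}

\medskip

\section{A Givental-type cone in genus $0$}

In this section we recall the operators of~\cite{ABB23} and show that they preserve the string equations and the topological recursion relations in genus $0$.

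\subsection{The operators}

Call a series $m=\sum_km_kz^k$, $m_k\in\End(V)$, \emph{admissible} if
\begin{equation}\label{eq:admissible}
\eta(m_kx,y)=(-1)^{k+1}\eta(x,m_ky)\quad\text{for all $k$},\qquad m_ke_{N+1}=0\quad\text{for $k\ge 0$}.
\end{equation}
By the first condition, every $m_k$ preserves $\ker\eta=\mbC e_{N+1}$. The admissible series in $z^{\pm1}\End(V)[[z^{\pm1}]]$ form the Lie algebras $\mfg_\pm$, denoted by $\mfg^o_{N+1,\pm}$ in~\cite{ABB23}.

\medskip

For $\beta\le N$, put $m_k^{\alpha\beta}:=(m_k)^\alpha_\mu\eta^{\mu\beta}$ and $m_k^{\beta,N+1}:=(-1)^{k+1}m_k^{N+1,\beta}$. Put also $m_k^{N+1,N+1}:=0$. With all sums over $i,j\ge 0$, define
\begin{gather*}
H:=-\sum[mq]^\alpha_i\p_{\alpha,i},\qquad \Delta:=\sum(-1)^jm_{i+j+1}^{\alpha\beta}\p_{\alpha,i}\p_{\beta,j},\qquad L:=\sum(-1)^im_i^{N+1,\alpha}\p_{\alpha,i},\\
Q:=\frac12\sum(-1)^{j+1}\eta(m_{-i-j-1}q_i,q_j),\qquad \ell:=-[mq]^{N+1}_{-1},\\
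\widehat m^c:=H+\frac{\eps^2}{2}\Delta+\eps^{-2}Q,\qquad \widehat m:=\widehat m^c+\eps L+\eps^{-1}\ell.
\end{gather*}
We also need the bilinear form $B(f,f'):=\sum(-1)^jm_{i+j+1}^{\alpha\beta}\,\p_{\alpha,i}f\,\p_{\beta,j}f'$, which is symmetric by~\eqref{eq:admissible}. Denote by $\Phi_m$ the transformation of pairs given by
$$
e^{\mcF^c}\mapsto \exp(\widehat m^c)\,e^{\mcF^c},\qquad e^{\mcF^c+\mcF^o}\mapsto\exp(\widehat m)\,e^{\mcF^c+\mcF^o}.
$$

\medskip

Apply $\Phi_{\tau m}$ to a pair. For the resulting $\tau$-dependent pair, put
$$
X:=H+B(\mcF^c_0,\,\cdot\,),\qquad D:=\p_\tau-X.
$$
The lowest powers of $\eps$ in $\p_\tau e^{\mcF^c}=\widehat m^ce^{\mcF^c}$ and $\p_\tau e^{\mcF^c+\mcF^o}=\widehat me^{\mcF^c+\mcF^o}$ give
\begin{align}
\p_\tau\mcF^c_0&=H\mcF^c_0+\tfrac12B(\mcF^c_0,\mcF^c_0)+Q,\label{eq:flow c0}\\
D\mcF^o_0&=L\mcF^c_0+\ell,\label{eq:flow o0}\\
D\mcF^o_1&=L\mcF^o_0+\tfrac12B(\mcF^o_0,\mcF^o_0).\label{eq:flow o1}
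\end{align}

\medskip

We consider two kinds of $m$. For both there are coordinates $y=\sum_{a\ge0} y_az^a$ with $Dy=0$ and $y|_{\tau=0}=q$, so that $D$ is the $\tau$-derivative at fixed $y$.
\begin{enumerate}[(I)]
\item Either $m\in\mfg_-$, or $m$ is an admissible constant matrix with $m^2=0$. Then $\Delta=0$, $X=H$, and $y=[e^{-\tau m}q]_+$. As series in $y$, the potentials of each genus have coefficients polynomial in $\tau$. So we may put $\tau=1$, and a center $v$ moves to $[e^mv]_+$. For $m\in\mfg_-$ and $g\ge1$ we have $D\mcF^o_g=0$, so $\Phi_m$ acts on $\mcF^o_g$ by the substitution $q\mapsto y$.

\item The series $m\in\mfg_+$ is a polynomial in $z$, and $\tau$ is a formal parameter. Then $X$ is continuous, and $y=q+O(\tau)$ is found order by order in $\tau$.
\end{enumerate}
Arbitrary elements of $\mfg_+$ will be reduced to case (II) by Lemma~\ref{lemma:weights}.

\medskip

\subsection{Ruled pairs}

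Let $\mcH$ be the space of series $\sum_{n\in\mathbb Z}v_nz^n$, with $v_n\in V\otimes\mcO$ and $v_n\to0$ as $n\to+\infty$, taken modulo $z^{-2}\mcO[[z^{-1}]]e_{N+1}$. Vector fields and multiplication by $z^{-1}$ act on~$\mcH$. By~\eqref{eq:admissible}, so do $m$ and $e^{\tau m}$ in cases (I) and (II). To a pair we associate the element
$$
J:=q+\sum_{j\ge 0}(-z)^{-j-1}p_j\in\mcH,\qquad p_j:=\eta^{\alpha\mu}(\p_{\mu,j}\mcF^c_0)e_\alpha+\delta_{j,0}\mcF^o_0e_{N+1}.
$$
Note that $\bF=p_0|_{t^*_{\ge1}=0}$ and $P_{\alpha,a}=\p_{\alpha,a+1}-(\p_{\alpha,a}p_0^\mu)\p_{\mu,0}$.

\medskip

Let $T:=\{YJ\mid \text{$Y$ is a vector field}\}$. We call the pair \emph{ruled} if
\begin{enumerate}[(a)]
\item $z^{-1}J\in T$;
\item for every vector field $Y$ there is a vector field $P$ such that $z^{-1}PJ=YJ$ and $PT\subset T$.
\end{enumerate}
The vector fields $P$ that occur in (b) will be called \emph{rulings}.

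\begin{lemma}\label{lemma:ruled}
A pair is ruled if and only if
\begin{gather}
E\mcF^c_0=-\tfrac12\eta(q_0,q_0)+\mathrm{const},\qquad E\mcF^o_0=-q_0^{N+1},\label{eq:string0}\\
P_{\alpha,a}\p_{\beta,c}\p_{\gamma,j}\mcF^c_0=0,\qquad P_{\alpha,a}\p_{\beta,c}\mcF^o_0=0\label{eq:both TRR}
\end{gather}
for all values of the indices. In this case the rulings are the fields $\sum_aY^\alpha_aP_{\alpha,a}$ with $Y^\alpha_a\to0$.
\end{lemma}
\begin{proof}
A vector field $Y$ is determined by $Yq=[YJ]_+$. So (a) means that $EJ=z^{-1}J$, that is,
\begin{equation}\label{eq:string for p}
Ep_0=-q_0,\qquad Ep_{j+1}\equiv-p_j.
\end{equation}
These are the second equation in~\eqref{eq:string0} and the partial derivatives of the first one.

\medskip

For $Y=\sum_aY^\alpha_a\p_{\alpha,a}$, the equation $z^{-1}PJ=YJ$ says that
$$
Pq_{j+1}=Yq_j,\qquad Pq_0=-Yp_0,\qquad Pp_j\equiv-Yp_{j+1},\qquad j\ge 0.
$$
The first two conditions mean that $P=\sum_aY^\alpha_aP_{\alpha,a}$. By the Leibniz rule, $PT\subset T$ if and only if all the series $P\p_{\beta,c}J$ lie in $T$. Since $[P\p_{\beta,c}J]_+=0$, this happens exactly when they vanish. Their vanishing for all $Y$ is~\eqref{eq:both TRR}. Finally, the third condition follows from~\eqref{eq:both TRR} and~\eqref{eq:string for p}:
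\[
Pp_j\equiv-PEp_{j+1}=-\sum_{c\ge0}(Pq^\beta_{c+1})\p_{\beta,c}p_{j+1}=-Yp_{j+1}.\qedhere
\]
\end{proof}

\medskip

\subsection{The action on the series $J$}

\begin{proposition}\label{proposition:linear}
Let $m$ be of kind {\rm(I)} or {\rm(II)}, and let $J^0$ and $J$ correspond to a pair and to its image under $\Phi_{\tau m}$. Then
\begin{equation}\label{eq:linear}
DJ=mJ,\qquad\text{and hence}\qquad J=e^{\tau m}J^0(y).
\end{equation}
In particular, $\Phi_{\tau m}$ takes ruled pairs to ruled pairs, and in the coordinates $y$ it does not change the set of rulings.
\end{proposition}
\begin{proof}
The nonnegative powers of $z$ in $DJ=mJ$ agree by the definition of $X$:
$$
Dq_i=-Xq_i=[mq]_i-\sum_{j\ge0}(-1)^jm_{i+j+1}p_j=[mJ]_i.
$$
Differentiating~\eqref{eq:flow c0} with respect to $q^\beta_j$ gives
$$
\eta(Dp_j,e_\beta)=-\sum_{l\ge0}\eta(p_l,m_{l-j}e_\beta)+(-1)^{j+1}\eta([mq]_{-j-1},e_\beta).
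$$
By~\eqref{eq:admissible}, this means that
$$
Dp_j\equiv\sum_{l\ge 0}(-1)^{l-j}m_{l-j}p_l+(-1)^{j+1}[mq]_{-j-1}.
$$
The right-hand side is the coefficient of $(-z)^{-j-1}$ in $mJ$. For $j=0$, the $e_{N+1}$-components of the two sides also agree, by~\eqref{eq:flow o0}. This proves~\eqref{eq:linear}.

\medskip

Conditions (a) and (b) do not refer to coordinates, and the invertible operator $e^{\tau m}$ commutes with $z^{-1}$ and with vector fields. This gives the last statement.
\end{proof}

\medskip

\section{Open total descendant potentials}

In this section we recall the definition of the potentials, compute the leading effect of each parameter, and prove Theorem~\ref{theorem:main}.

\subsection{The construction}\label{subsection:construction}

The starting point is the pair formed by the Kontsevich--Witten potential $\mcF^\KW(t^1_*,\eps)$ and the Pandharipande--Solomon--Tessler potential $\mcF^\PST(t^1_*,t^2_*,\eps)$, taken with the boundary descendants $t^2_{\ge 1}$ as in~\cite{BT17}. Here $N=1$, $\eta=1$, and $A=e_1$. We use the following known facts.
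\begin{itemize}
\item The series $\mcF^\KW$ satisfies $E\mcF^\KW=-\frac12\eps^{-2}(q^1_0)^2$, $\mcE\mcF^\KW=-\frac1{24}$, and the first equation in~\eqref{eq:both TRR}. The monomials $t^1_{d_1}\cdots t^1_{d_n}$ of $\mcF^\KW_0$ have $\sum d_i=n-3$, and
$\p_{1,j}\mcF^\KW_0|_{t^1_{\ge1}=0}=(t^1)^{j+2}/(j+2)!$. See~\cite{Wit91}.

\item In each $\mcF^\PST_g$, the coefficient of any monomial in the variables other than $t^2_0$ is a polynomial in $t^2_0$. The series $\mcF^\PST_0$ has no linear terms, restricts to $t^1t^2+(t^2)^3/6$ at $t^*_{\ge1}=0$, and satisfies the second equations in~\eqref{eq:string0} and~\eqref{eq:both TRR}. See~\cite{PST14} and~\cite[Section~1]{BB19}.

\item For Theorem~\ref{theorem:main2} only: $\mcF^\PST$ satisfies~\eqref{eq:TRR1} by~\cite[Section~6.2.3]{BCT18} (see also~\cite[Section~1]{BB21}), and it satisfies~\eqref{eq:string} and~\eqref{eq:dilaton} by~\cite{BT17}.
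\end{itemize}

\medskip

From now on we write the potentials as functions of $q$. For $\theta\in\mbC^*$, the shifted potential of~\cite{ABB23} is
\begin{equation}\label{eq:theta}
\mcF^\PST_{(\theta)}(q):=\mcF^\PST([Mq]_+)+\eps^{-1}[Mq]^2_{-1},\qquad
M:=\begin{pmatrix}1&0\\-z^{-1}\int_0^\theta e^{-x^2/(2z)}dx&e^{-\theta^2/(2z)}\end{pmatrix},
\end{equation}
where the superscript $2$ denotes the second component. Its center is $-e_1z$.

\medskip

Now let $N$, $\eta$, and $A$ be arbitrary. Choose $a_1,\ldots,a_N,\theta\in\mbC^*$, $\Psi\in\GL(\mbC^N)$, and $b\in\mbC^N$ such that
\begin{equation}\label{eq:parameters}
\Psi^i_\alpha A^\alpha=a_i^{-1},\qquad \eta_{\alpha\beta}=\sum_{i=1}^N\Psi^i_\alpha\Psi^i_\beta,\qquad b_\alpha A^\alpha+A^{N+1}=0,
\end{equation}
where $\Psi^i_{N+1}=b_{N+1}=0$. Define a matrix $\sfb$ of kind (I) by $\sfb x:=-b_\alpha x^\alpha e_{N+1}$, and put
$$
\mcP_0:=\Big(\sum_{i=1}^N\mcF^\KW(a_i\Psi^i_\alpha q^\alpha_*,a_i\eps),\ \mcF^\PST_{(\theta)}(a_1\Psi^1_\alpha q^\alpha_*,q^{N+1}_*,\eps)\Big),\qquad \mcP:=\Phi_\sfb\mcP_0.
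$$
The center of $\mcP_0$ is $-A'z$, where $A':=(A^1,\ldots,A^N,0)$, and the center of $\mcP$ is $-e^\sfb A'z=-Az$. The \emph{pairs of total descendant potentials} are the pairs
$$
\Phi_s\Phi_r\mcP,\qquad r\in\mfg_+,\quad s\in\mfg_-.
$$
For such a pair, $t_\orig=-s_{-1}A$.

\medskip

This is the definition of~\cite[Section~3.2]{ABB23}. There $\Psi$ is written as $\exp(\psi)$, and the operator $\widehat\sfb$ is written with $t$ in place of $q$. The two versions of this operator differ by $-A^{N+1}\p_{N+1,1}$. This field commutes with $\widehat\sfb$, and its exponential accounts for the change from $A'$ to $A$ in the relation between $t$ and $q$.

\medskip

\subsection{First properties}

\begin{lemma}\label{lemma:seed}
The pair $\mcP$ is ruled, and its series $p_0$ has no constant or linear terms in $t^*_*$. The linear functions
\begin{equation}\label{eq:u}
u^i:=a_i\Psi^i_\alpha t^\alpha\quad(1\le i\le N),\qquad u^{N+1}:=u^1+\theta(t^{N+1}+b_\alpha t^\alpha)
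\end{equation}
identify its algebra at the origin with $\mbC^{N+1}$ with the componentwise product.
\end{lemma}
\begin{proof}
Re-expand the pair $(\mcF^\KW,\mcF^\PST)$ at the point where $t^2_0=\theta$ and the other variables $t^*_*$ vanish. Apply $\Phi_m$ with $m=-\log M\in\mfg_-$. The closed potential does not change, because the first row of $m$ is zero. By~\eqref{eq:linear} we have $MJ=J^0([Mq]_+)$, and the coefficient of $z^{-1}e_2$ here is the genus $0$ part of~\eqref{eq:theta}. In higher genera $\Phi_m$ is the substitution $q\mapsto[Mq]_+$. Therefore
\begin{equation}\label{eq:theta as flow}
(\mcF^\KW,\mcF^\PST_{(\theta)})=\Phi_{-\log M}(\mcF^\KW,\mcF^\PST),
\end{equation}
and this pair is ruled. One obtains $\mcP_0$ from it by rescaling, adding copies of $\mcF^\KW$ in independent variables, and changing the basis of $\mbC^N$. These operations preserve~\eqref{eq:string0} and~\eqref{eq:both TRR}. Hence $\mcP_0$ is ruled, and so is $\mcP$.

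\medskip

The restriction of $\mcF^\PST_{(\theta),0}$ to $t^*_{\ge1}=0$ is $t^1t^2+\theta(t^2)^2/2+(t^2)^3/6$. The linear part of $\mcF^\PST_{(\theta),0}$ is $[\gamma M\sum_at_az^a]_{-1}$, where $\gamma$ is the row vector with entries
$$
\gamma_\alpha:=\delta_{\alpha,2}+\sum_{a\ge0}z^{-a-1}\p_{\alpha,a}\mcF^\PST_0,
$$
evaluated at the point chosen above. At this point the second derivatives of $\mcF_0^\KW$ vanish, so~\eqref{eq:TRR0} gives $z\p_\theta\gamma=(1,0)+\theta\gamma$. Let $\Gamma$ be the matrix with rows $(1,0)$ and $\gamma$. Then
$$
z\p_\theta\Gamma=C\Gamma,\qquad z\p_\theta M=-MC,\qquad\text{where } C:=\begin{pmatrix}0&0\\1&\theta\end{pmatrix}.
$$
So $M\Gamma$ equals its value $\Id$ at $\theta=0$. Thus $\gamma M=(0,1)$, and the linear part vanishes.

\medskip

It follows that for $\mcP_0$ the series $p_0$ starts in degree $2$. Moreover, the quadratic part of $u^i(\bF)$ is $(u^i)^2/2$ for every $i$, where $u^i$ is given by~\eqref{eq:u} with $b=0$. By~\eqref{eq:linear}, $\Phi_\sfb$ replaces $p_0(q)$ by $e^\sfb p_0(e^{-\sfb}q)$. This proves the remaining statements.
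\end{proof}

\medskip

Regard the entries of the matrices $r_k$ as variables. Give them weight $k$, and give $t^\alpha_a$ weight $a-1$.

\begin{lemma}\label{lemma:weights}
For the pair $\Phi_r\mcP$, all monomials of $\mcF^c_0$ have weight $\le-3$, and all monomials of $p_0$ have weight $\le-2$. Hence every coefficient of $\mcF^c_0$ and $\mcF^o_0$ is a polynomial in finitely many entries of $r$. The pair $\Phi_r\mcP$ is ruled for all $r\in\mfg_+$.
\end{lemma}
\begin{proof}
First let $r=0$. The bound for $\mcF^c_0$ is a property of $\mcF^\KW_0$. For $p_0$, we use induction on the sum of the lower indices in a monomial. Every monomial has degree $\ge2$, which settles the case when this sum is zero. Otherwise the monomial is divisible by some $t^\alpha_{a+1}t^\beta_c$. By~\eqref{eq:both TRR},
\begin{equation}\label{eq:vector TRR}
\p_{\alpha,a+1}\p_{\beta,c}p_0=(\p_{\alpha,a}p_0^\mu)\,\p_{\mu,0}\p_{\beta,c}p_0.
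\end{equation}
So its weight exceeds by $2$ the total weight of two monomials of $p_0$ with smaller sums of indices, and it is at most $-2$.

\medskip

For general $r$ we have $Q=\ell=0$, while $H$, $L$, and $B$ raise the total weight by $0$, $1$, and $3$, respectively. Thus~\eqref{eq:flow c0} and~\eqref{eq:flow o0} preserve the bounds $-3$ for $\mcF^c_0$ and $-2$ for $\mcF^o_0$, order by order in $\tau$. These bounds imply the one for $p_0$.

\medskip

Each coefficient of~\eqref{eq:string0} and~\eqref{eq:both TRR} is now a polynomial equation in finitely many entries of $r$. It holds identically by case (II) of Proposition~\ref{proposition:linear}.
\end{proof}

\medskip

\subsection{Leading terms}

Fix the pair $\mcP$, and denote by $\bF_r$ the vector potential of $\Phi_r\mcP$. By Lemma~\ref{lemma:weights}, its terms of degree $\le2$ do not depend on $r$. We write the product in the algebra at the origin as $x\cdot y$, and $t^{\cdot n}$ denotes the $n$-th power of the vector $t=t^\alpha e_\alpha$ in this algebra.

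\medskip

Let $\pi_1,\ldots,\pi_{N+1}$ be the basis of idempotents dual to the functions~\eqref{eq:u}. Then $A=\sum\pi_i$, $\pi_{N+1}=\theta^{-1}e_{N+1}$, and $\eta(\pi_i,\pi_j)=\eta_i\delta_{ij}$, where $\eta_i=a_i^{-2}$ for $i\le N$ and $\eta_{N+1}=0$. For $k\ge1$ and $\rho\in\End(V)$, with $\rho\pi_j=\sum_i\rho^i_j\pi_i$, put
$$
h_{k,\rho}:=\sum_{n=0}^{k+2}\frac{t^{\cdot n}}{n!}\cdot\rho\left(\frac{(-t)^{\cdot(k+2-n)}}{(k+2-n)!}\right)=\sum_{i,j}\rho^i_j\frac{(u^i-u^j)^{k+2}}{(k+2)!}\pi_i.
$$

\begin{lemma}\label{lemma:effect}
If $\rho z^k\in\mfg_+$, then $\bF_{r+\rho z^k}=\bF_r+h_{k,\rho}+O(t^{k+3})$ for every $r\in\mfg_+$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:weights}, a monomial of $\bF_r$ containing an entry of $r_k$ has degree $\ge k+2$ in $t$, with equality only if it is linear in $r$. So it suffices to compute the part of degree $k+2$ of $\p_\tau p_0$ for the flow $\Phi_{\tau m}\mcP$ with $m=\rho z^k$, at $\tau=0$ and $t^*_{\ge1}=0$. All series below are restricted in this way.

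\medskip

Define matrices $\Omega_n$ by $\Omega_0:=\Id$ and $\Omega_{n+1}e_\alpha:=\p_{\alpha,n}p_0$. By~\eqref{eq:linear}, $Dp_0=-[mJ]_{-1}$ and $Xq_n=-[mJ]_n$. Therefore
\begin{equation}\label{eq:variation}
\p_\tau p_0=Dp_0+Xp_0=-\sum_{n=0}^{k+2}\Omega_n\,\rho\,[J]_{n-k-1}.
\end{equation}
We have $\Omega_{n+1}(0)=0$ and $\p_x\Omega_{n+1}=x\circ\Omega_n$; the latter is the definition of $\circ$ for $n=0$ and is~\eqref{eq:vector TRR} for $n\ge1$. Hence $\Omega_n$ is multiplication by $t^{\cdot n}/n!$, up to terms of higher degree.

\medskip

Next, $[J]_1=-A$ and $[J]_0=t$, and the formula for $\p_{1,j}\mcF^\KW_0$ gives $p_j\equiv t^{\cdot(j+2)}/(j+2)!$. Thus $[J]_{1-l}\equiv-(-t)^{\cdot l}/l!$ for all $l\ge0$. Since $\rho e_{N+1}=0$, the part of degree $k+2$ of~\eqref{eq:variation} is~$h_{k,\rho}$.
\end{proof}

\begin{lemma}\label{lemma:difference}
Let $\bF$ be the vector potential of a solution to the closed and open WDVV equations with metric $\eta$ and unit $A$. Suppose that $\bF=\bF_r+h+O(t^{k+3})$, where $k\ge1$ and $h$ is homogeneous of degree $k+2$. Then $h=h_{k,\rho}$ for some $\rho z^k\in\mfg_+$.
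\end{lemma}

The proof uses the following standard observation.

\begin{lemma}\label{lemma:WDVV}
For a ruled pair, the product $\circ$ is associative and has unit $A$.
\end{lemma}
\begin{proof}
Take $a=c=0$ in~\eqref{eq:vector TRR}, apply $\p_{\gamma,0}$, and antisymmetrize in $\beta,\gamma$. At $t^*_{\ge1}=0$ this gives $(e_\alpha\circ e_\gamma)\circ e_\beta=(e_\alpha\circ e_\beta)\circ e_\gamma$. The equation $Ep_0=-q_0$ restricts to $\p_A\bF=t$, so $A\circ x=x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:difference}]
Write $h=\sum_ih^i\pi_i$ and $\p_j:=\frac{\p}{\p u^j}$. For $j\ne l$, the equation $(\pi_j\circ\pi_j)\circ\pi_l=\pi_j\circ(\pi_j\circ\pi_l)$ holds for both $\bF$ and $\bF_r$. The difference of its two versions in degree $k$ is
$$
\p_j\p_lh+\pi_l\cdot\p_j^2h=\pi_j\cdot\p_j\p_lh.
$$
Hence $\p_j\p_lh^i=0$ for pairwise distinct $i,j,l$. Both products have unit $A$, so $\sum_j\p_jh=0$. Therefore $h^i$ is a homogeneous polynomial in the differences $u^i-u^j$, $j\ne i$, without mixed monomials. In other words, $h=h_{k,\rho}$ for a matrix $\rho$ with $\rho^i_i=0$ for all $i$.

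\medskip

For any vector potential we have $\eta(\bF,\pi_i)=\p_iF^c$. Thus $\eta_i\p_jh^i=\eta_j\p_ih^j$, that is,
$$
\eta_i\rho^i_j=(-1)^{k+1}\eta_j\rho^j_i.
$$
This is the first condition in~\eqref{eq:admissible}. Taking $j=N+1$ gives $\rho^i_{N+1}=0$ for $i\le N$. Together with $\rho^{N+1}_{N+1}=0$, this is the second condition.
\end{proof}

\medskip

\subsection{Proof of Theorem~\ref{theorem:main}}

For $s\in\mfg_-$ and $q=t-Az$, we have $[e^{-s}q]_+=t+s_{-1}A-Az$. The coefficient of $z^{-1}$ in~\eqref{eq:linear} then shows that the vector potential of $\Phi_s\Phi_r\mcP$ is
\begin{equation}\label{eq:shift}
\bF_r(t+s_{-1}A)+\text{affine terms}.
\end{equation}
By Lemmas~\ref{lemma:weights} and~\ref{lemma:WDVV}, it defines an associative product with unit $A$. Its algebra at $t_\orig=-s_{-1}A$ is the algebra of $\mcP$ at the origin, which is semisimple by Lemma~\ref{lemma:seed}. This proves Part~1.

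\medskip

For Part~2, translate the given solution to the origin, and let $\bF$ be its vector potential with the affine terms removed. Its algebra at the origin has a basis of orthogonal idempotents $\pi_i$. Let $u^i$ be the dual linear functions, so that $u^i(A)=1$. The invariance of $\eta$ gives $\eta(\pi_i,\pi_j)=\eta_i\delta_{ij}$. Since $\ker\eta=\mbC e_{N+1}$, exactly one of the numbers $\eta_i$ vanishes, say $\eta_{N+1}$, and $e_{N+1}=\theta\pi_{N+1}$ for some $\theta\ne0$. Choose $a_i$ with $a_i^{-2}=\eta_i$ for $i\le N$, and define $\Psi$ and $b$ by~\eqref{eq:u}. Then~\eqref{eq:parameters} holds, and Lemma~\ref{lemma:seed} gives $\bF=\bF_0+O(t^3)$.

\medskip

Suppose that $\bF=\bF_r+O(t^{k+2})$ for some $k\ge 1$. By Lemmas~\ref{lemma:effect} and~\ref{lemma:difference}, adding a suitable term $\rho z^k$ to $r$ gives $\bF=\bF_r+O(t^{k+3})$. Repeating this for $k=1,2,\ldots$, we obtain $r\in\mfg_+$. By Lemma~\ref{lemma:weights}, each coefficient of $\bF_r$ depends on finitely many $r_k$, so $\bF=\bF_r$.

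\medskip

Finally, define $s_{-1}x:=-t_\orig\cdot x$. The invariance of $\eta$ shows that $s:=s_{-1}z^{-1}$ lies in $\mfg_-$, and $-s_{-1}A=t_\orig$. By~\eqref{eq:shift}, the pair $\Phi_s\Phi_r\mcP$ gives the required solution.\qed

\medskip

\section{Proof of Theorem~\ref{theorem:main2}}

\subsection{The open TRR-$0$ relations}

The pair $\Phi_s\Phi_r\mcP$ is ruled, by Lemma~\ref{lemma:weights} and Proposition~\ref{proposition:linear}. So~\eqref{eq:TRR0} holds by Lemma~\ref{lemma:ruled}.

\medskip

We prove the other three equations term by term in the expansion in powers of $r$ that defines~$\Phi_r$. Thus we may treat $\Phi_r$ as a flow of kind (II). The equations hold for $(\mcF^\KW,\mcF^\PST)$. They are preserved by the rescaling, the addition of copies of $\mcF^\KW$, and the change of basis used to form $\mcP_0$. By~\eqref{eq:theta as flow}, it remains to follow them along the flows $\Phi_{\tau m}$ with $m=-\log M$, $\sfb$, $r$, and $s$.

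\medskip

\subsection{The open TRR-$1$ relations}

Put $\kappa:=\p_{N+1,0}^2\mcF^o_0$. For $\mcF^\PST$ re-expanded at $t^2_0=\theta$, its constant term is $\theta\ne0$. The field $\p_{N+1,0}$ commutes with $X$, since $m_ke_{N+1}=0$ for $k\ge0$. So~\eqref{eq:flow o0} gives $D\kappa=0$, and $\kappa$ remains invertible along all the flows.

\medskip

Differentiating $P_{\alpha,a}\p_{N+1,0}\mcF^o_0=0$ with respect to $t^{N+1}_0$, we get
$$
P_{\alpha,a}\log\kappa=\p_{\alpha,a}\p_{N+1,0}\mcF^o_0.
$$
This is a variant of an identity of Brauer and Buryak~\cite[proof of Theorem~3.2]{BB21}. It shows that~\eqref{eq:TRR1} holds if and only if all rulings annihilate $G:=\mcF^o_1-\frac12\log\kappa$.

\medskip

By~\eqref{eq:flow o1}, $DG=D\mcF^o_1$ is a polynomial with constant coefficients in the first derivatives of $\mcF^o_0$. So every ruling annihilates $DG$, by~\eqref{eq:both TRR}. By Proposition~\ref{proposition:linear}, the rulings are generated by fields $P$ that do not depend on $\tau$ in the coordinates $y$. Such fields commute with $D$, and hence
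$$
D(PG)=P(DG)=0.
$$
Therefore, if $PG$ vanishes at $\tau=0$, then it vanishes identically. This proves~\eqref{eq:TRR1}.

\medskip

\subsection{The open string equation}

Here and in the next subsection we use commutators, as in~\cite{ABB23}.

\medskip

For $m\in\mfg_-$, the genus $0$ part of~\eqref{eq:string} is contained in~\eqref{eq:string0}. In higher genera $\Phi_m$ is the substitution $q\mapsto[e^{-m}q]_+$, which commutes with $E$. This covers $m=-\log M$ and $m=s$.

\medskip

Put $w:=\frac12\eta(q_0,q_0)$, $\mcL^c:=E+\eps^{-2}w$, and $\mcL:=\mcL^c+\eps^{-1}q_0^{N+1}$. For the pair $\mcP_0$ we now know that $\mcL^ce^{\mcF^c}=0$ and $\mcL e^{\mcF^c+\mcF^o}=0$. For $m=\sfb$ or $m=r$, the definitions give
\begin{gather*}
[\Delta,E]=0,\qquad Hw=Lq_0^{N+1}=0,\qquad Lw=-Hq_0^{N+1}=(m_0q_0)^{N+1},\\
\tfrac12[\Delta,q_0^{N+1}]=-[L,E]=\sum_{i\ge0}(-1)^im_{i+1}^{N+1,\alpha}\p_{\alpha,i},\\
\tfrac12[\Delta,w]-\tfrac12\tr m_1=-[H,E]=\sum_{i\ge0}(m_{i+1}q_0)^\alpha\p_{\alpha,i}.
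\end{gather*}
Therefore $[\widehat m^c,\mcL^c]=[\widehat m,\mcL]=\frac12\tr m_1$. So $e^{\mcF^c}$ and $e^{\mcF^c+\mcF^o}$ remain eigenvectors of $\mcL^c$ and $\mcL$, respectively, with equal eigenvalues. The difference of these eigenvalues is $E\mcF^o+\eps^{-1}q_0^{N+1}$, which proves~\eqref{eq:string}.

\medskip

\subsection{The open dilaton equation}

The operators $\widehat m^c$ and $\widehat m$ are homogeneous of degree $0$ in $(q,\eps)$, so they commute with $\mcE$. Hence $e^{\mcF^c}$ and $e^{\mcF^c+\mcF^o}$ remain eigenvectors of $\mcE$ with eigenvalues $-\frac N{24}$ and $-\frac N{24}-\frac12$. Subtracting gives~\eqref{eq:dilaton} and completes the proof of Theorem~\ref{theorem:main2}.\qed

\medskip

\end{document}
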